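\documentclass[10pt]{amsart}
\usepackage[margin=1.175in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Eoo}{{\mathbf{E}_\infty}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\qmf}{\mathrm{qmf}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\cM}{\mathcal{M}}
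\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}

\title{The Witten genus of spin manifolds and integral quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the image of the Witten genus on spin bordism and on $\SU$-bordism. Every quasimodular form of weight $4k$ with integral $q$-expansion is the Witten genus of a spin manifold, and so is twice every such form of weight $4k+2$. The proof gives, at each prime, an explicit basis for the ring of integral quasimodular forms. We deduce the homotopy groups, modulo torsion, of the universal $\Eoo$-$\tmf$-algebra over which the string orientation extends to $\MSpin$. Hodge theory shows that this ring is $K(2)$-acyclic. In particular, the orientation $\MU\langle 6\rangle\to\tmf\mmod\nu$ does not extend multiplicatively to $\MSU$ at any prime.
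\end{abstract}

\maketitle

\section{Introduction}

This paper determines the range of the Witten genus $\varphi$ on spin manifolds. The Witten genus of a closed spin manifold of dimension $4k$ is a quasimodular form of weight $2k$ \cite{Zag}. By the index theorem, its $q$-expansion has integer coefficients, which are even when $k$ is odd. We prove that there are no other constraints (Theorem \ref{main}). If $\QM_k(\Z)$ denotes the group of quasimodular forms of weight $k$ with integral $q$-expansion, then
$$\varphi(\Omega^{\Spin}_{8k})=\QM_{4k}(\Z),\qquad \varphi(\Omega^{\Spin}_{8k+4})=2\,\QM_{4k+2}(\Z).$$
We also find the image of $\SU$-bordism, and the image of the mod $2$ Witten genus in dimensions $8k+1$ and $8k+2$.

For string manifolds the corresponding problem is solved by a theorem of Hopkins and Mahowald (see \cite{Hop,DevS}), and the answer involves further congruences: $24\Delta$ is a Witten genus, while $\Delta$ is not. The images of Ochanine's genus and of the two-variable elliptic genus are studied in \cite{Och} and \cite{BaY}. In those cases the ambient ring of integral forms is finitely generated and known in advance. The ring $\QM_*(\Z)$ turns out not to be finitely generated at any prime, and no integral basis for it seems to be in the literature (see \cite{Cra}). Most of our work goes into constructing a basis at each prime (Theorem \ref{basis}).

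Our motivation is a question of Devalapurkar. In \cite{Dev} he relates the quotient $\tmf\mmod\nu$ to splittings of the Hodge filtration, and shows that its homotopy groups are a topological version of quasimodular forms. He suggests in \cite[\S1, Remark 4.7]{Dev} that the Ando--Hopkins--Rezk orientation $\MU\langle6\rangle\to\tmf$ \cite{AHR} might extend to a ring map $\MSU\to\tmf\mmod\nu$. We show that this fails at every prime, and that no modification of $\tmf\mmod\nu$ which sees height $2$ can repair it (Theorem \ref{chromatic}). The universal target for such an extension is the $\Eoo$-ring
$$\qmf=\MSpin\otimes_{\MString}\tmf\simeq\MSU\otimes_{\MU\langle6\rangle}\tmf .$$
It agrees with $\tmf$ at height $1$ and vanishes at all greater heights. Its homotopy ring modulo torsion is exactly the ring of forms displayed above (Corollary \ref{qmf-cor}).

The basis comes from expanding Kronecker's function $\sigma(z_1+z_2)/\sigma(z_1)\sigma(z_2)$ in an algebraic parameter on the elliptic curve. Stong's theorem on characteristic numbers shows that the coefficients are, up to a factor of $2$, Witten genera of spin manifolds. Modulo $p$ they are modular forms with poles along the supersingular locus, and we compute the leading terms of enough of these poles to count dimensions. Several earlier ideas are used. The $p$-integrality of the sigma function of an ordinary curve, and its link with division polynomials, are due to Mazur and Tate \cite{MT}; see also \cite{BG}, and \cite{BKY} for the supersingular case. The relation between $\SU$-orientations and $2$-cocycles on formal groups is due to Ando, Hopkins and Strickland \cite{AHS}; see also \cite{Lau}. The obstruction at height $2$ is a Hodge-theoretic counterpart of the relation between $K(\Z,3)$ and the Weil pairing found in \cite{AS}.

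Section \ref{background} collects what we need about the sigma function. In Section \ref{bordism} we turn Taylor coefficients into manifolds, and in Section \ref{tmf-section} we study $\qmf$. Section \ref{image} contains the main theorems, their consequences, and the calculation modulo $p$ on which they rest.

\section{Background on the sigma function}\label{background}

Let $\QM=\Q[E_2,E_4,E_6]$, graded by weight, and identify a form with its $q$-expansion. For a subring $\Lambda\subseteq\Q$, put $\QM_k(\Lambda)=\QM_k\cap\Lambda[[q]]$. Then $\QM_k(\Z)$ is a lattice in $\QM_k$, and its localization at $p$ is $\QM_k(\Z_{(p)})$. Let $G_{2k}=-B_{2k}/4k+\sum_n\sigma_{2k-1}(n)q^n$, so that $G_2=-E_2/24$, $G_4=E_4/240$ and $G_6=-E_6/504$. We use the notation
$$D=q\tfrac{d}{dq},\qquad \partial=\tfrac{d}{dz},\qquad u=e^z-1,\qquad w=e^z-2+e^{-z}.$$
The Witten genus is the genus with characteristic series $z/\sigma(z)$, where \cite{Zag}
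\begin{equation}\label{sigma}
\sigma(z)=2\sinh(z/2)\prod_{n\ge1}\Big(1-\frac{q^n}{(1-q^n)^2}\,w\Big)=z\exp\Big(-2\sum_{k\ge1}G_{2k}\frac{z^{2k}}{(2k)!}\Big).
\end{equation}
This is the Weierstrass sigma function multiplied by $\exp(E_2z^2/24)$. Thus
\begin{equation}\label{wp}
-\partial^2\log\sigma=\wp-E_2/12,\qquad(\partial\wp)^2=4\wp^3-E_4\wp/12+E_6/216 .
\end{equation}

Fix a prime $p$. The passage from $\sigma$ to Weierstrass coordinates makes sense for an arbitrary power series.

\begin{definition}\label{U-def}
Let $\theta(z)=z+O(z^2)$ be a power series over a $\Q$-algebra. Write
$$X=-\partial^2\log\theta=z^{-2}-b/12+O(z),$$
and let $\beta$ be a square root of the constant $b$, adjoined if necessary. Put
$$(x,y)=\begin{cases}(X+b/12,\ \partial X/2)&p\ge5,\\ (X,\ (\partial X-\beta X)/2)&p\le3.\end{cases}$$
Then $t=-x/y$ is $z+O(z^2)$. Let $g=\theta/t$, and define a power series in $t_1=t(z_1)$ and $t_2=t(z_2)$ by
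$$U(t_1,t_2)=\frac{g(z_1+z_2)}{g(z_1)g(z_2)}=1+U_2+U_3+\cdots,$$
where $U_d$ is homogeneous of degree $d$.
\end{definition}

None of $b$, $x$, $y$, $t$, $U$ changes when $\theta$ is multiplied by $e^{cz}$.

\begin{lemma}\label{integral}
Let $\Lambda$ be a torsion-free $\Z_{(p)}$-algebra, and let $\theta\in u+u^2\Lambda[[u]]$. Then $b\in1+4\Lambda$. If $\beta\in1+2\Lambda$, then $x,y\in\Lambda((u))$, $t\in u+u^2\Lambda[[u]]$, and $U\in\Lambda[[t_1,t_2]]$.
\end{lemma}

\begin{proof}
If $\theta=u(1+\alpha_1u+\alpha_2u^2+\cdots)$, expanding $\log\theta$ to order $z^2$ gives $b=1+12(\alpha_1-\alpha_1^2)+24\alpha_2$. The operator $\partial=(1+u)\,d/du$ preserves $\Lambda((u))$, so $X=-\partial(\partial\theta/\theta)$ lies in $\Lambda((u))$. The operator $\partial^2-\partial=(1+u)^2d^2/du^2$ is divisible by $2$, so $\partial X\equiv X\equiv\beta X\pmod 2$. Hence $x=u^{-2}+\cdots$ and $y=-u^{-3}+\cdots$ are integral, and so are $t$ and $g$. The claim about $U$ follows, because $u(z_1+z_2)=u(z_1)+u(z_2)+u(z_1)u(z_2)$.
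\end{proof}

For the rest of this section take $\theta=\sigma$. Then $b=E_2$, and we take $\beta=\sqrt{E_2}\in1+12q\Z[[q]]$. Lemma \ref{integral} applies to $e^{z/2}\sigma$, so the coefficients of $U$ lie in $\Z_{(p)}[[q]]$. Those of $U_d$ lie in $\QM_d$ if $d$ is even, and in $\beta\,\QM_{d-1}$ if $d$ is odd. By \eqref{wp} and Ramanujan's formulas for $D$, the pair $(x,y)$ satisfies the Weierstrass equation
\begin{equation}\label{curve}
\begin{aligned}
y^2&=x^3-(E_4/48)\,x+E_6/864&&(p\ge5),\\
y^2+\beta xy&=x^3-6\,(DG_2)\,x-D^2G_2&&(p\le3).
\end{aligned}
\end{equation}
This curve has discriminant $\Delta$ and invariant differential $dz$, and $t$ is its usual formal parameter \cite[Chapter IV]{Sil}. We write $a_i$ for its coefficients, with $a_i$ of weight $i$, and $F$ for its formal group law. Modulo $6$ the second equation is $y^2+xy=x^3+a_6$, which has discriminant $-a_6$. Therefore
\begin{equation}\label{mod6}
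a_1\equiv1,\qquad a_4\equiv0,\qquad -a_6=D^2G_2\equiv\Delta\pmod6\qquad(p\le3).
\end{equation}

\begin{prop}\label{functional}
There is a series $\Psi(t_1,t_2)$ with constant term $1$, whose coefficients in degree $d$ are integral polynomials of weight $d$ in the $a_i$, such that
$$U([p]t_1,[p]t_2)=U(t_1,t_2)^{p^2}\,\Psi(t_1,t_2).$$
\end{prop}

\begin{proof}
Let $\psi_p$ be the division polynomial, so that $x\circ[p]=\phi_p(x)/\psi_p^2$ with $\phi_p$ monic of degree $p^2$ over $\Z[a_i]$. The classical identity $\sigma(pz)=\pm\sigma(z)^{p^2}\psi_p$ is not affected by the factor $\exp(E_2z^2/24)$. It gives
$$\Phi(t):=g(pz)/g(z)^{p^2}=\pm\,t^{p^2}\psi_p/[p](t).$$
Regard the $a_i$ as indeterminates. Then $\Phi$ lies in the fraction field of the normal domain $\Z[a_i][[t]]$, and
$$\Phi^2=\frac{t^{2p^2}\phi_p(x(t))}{[p](t)^2\,x([p]t)}\in1+t\,\Z[a_i][[t]],$$
because $t^2x(t)\in1+t\,\Z[a_i][[t]]$. So $\Phi\in\Z[a_i][[t]]$. Take $\Psi=\Phi(t_1+_Ft_2)/\Phi(t_1)\Phi(t_2)$.
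\end{proof}

We will also need a standard fact about the Hodge filtration. Recall that splittings of it correspond to differentials $(x+c)\omega$, where $\omega$ is the invariant differential and $c$ is a constant.

\begin{lemma}\label{hodge}
Let $E$ be an elliptic curve in Weierstrass form over an algebraically closed field $k$ of characteristic $p$. If $(x+c)\omega$ is exact in $k((t))\,dt$ for some $c\in k$, then $E$ is ordinary.
\end{lemma}

\begin{proof}
The Cartier operator kills $(x+c)\omega$. If $E$ is supersingular it also kills $\omega$, and hence the whole two-dimensional space $H^0(E;\Omega^1(2\infty))$. A form in this space which is killed by the Cartier operator is Zariski-locally $df$, with $f$ a section of $\co(\infty)$. The differences of these primitives define a class in the one-dimensional space $H^1(E;\co^p)$. If that class vanishes, the form is $df$ with $f\in H^0(E;\co(\infty))=k$, so it is zero. Thus the kernel of the Cartier operator on $H^0(E;\Omega^1(2\infty))$ has dimension at most one, a contradiction.
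\end{proof}

\section{The relationship with bordism}\label{bordism}

A stably complex manifold $M$ with Chern roots $z_i$ defines a function $M(\theta)=\int_M\prod_iz_i/\theta(z_i)$ of the series $\theta=z+\theta_1z^2+\theta_2z^3+\cdots$. This identifies $\Omega^{\mathrm U}_*\otimes\Q$ with $L=\Q[\theta_1,\theta_2,\dots]$. We give $\theta_i$ weight $i$, so that weight is half the real dimension. Restricting functions to odd series $\theta$ is the forgetful map to $\Omega^{\mathrm{SO}}_*\otimes\Q$. It kills everything of odd weight, and $\varphi(M)=M(\sigma)$.

Let $L^0\subseteq L$ be the subring of functions invariant under $\theta\mapsto e^{cz}\theta$. It consists of the classes whose Chern numbers involving $c_1$ vanish. Consider the series
$$\theta_K=u\Big(1+\sum_{i\ge1}\alpha_iu^i\Big),\qquad\theta_{KO}=2\sinh(z/2)\Big(1+\sum_{i\ge1}\alpha'_iw^i\Big)$$
with indeterminate coefficients. The coefficients of the polynomials $M(\theta_K)$ and $M(\theta_{KO})$ span the $K$- and $\KO$-characteristic numbers of $M$. Note that $e^{z/2}\theta_{KO}$ is a specialization of $\theta_K$ over $\Z[\alpha']$, and that $\sigma$ is a specialization of $\theta_{KO}$ over $\Z[[q]]$.

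For even $n$, put $\epsilon_n=1$ if $4\mid n$ and $\epsilon_n=2$ otherwise. In this language Stong's theorem reads as follows.

\begin{theorem}[Stong {\cite{Sto66}, \cite[Chapters X, XI]{Sto68}}]\label{stong}
Let $n$ be even.
\begin{enumerate}
\item A class $P\in\Omega^{\mathrm{SO}}_{2n}\otimes\Q$ is represented by a spin manifold if and only if $P(\theta_{KO})\in\epsilon_n\Z[\alpha']$.
\item A class $P\in L^0$ of weight $n$ is represented by an $\SU$-manifold if and only if $P(\theta_K)\in\Z[\alpha]$ and $P(\theta_{KO})\in\epsilon_n\Z[\alpha']$.
\end{enumerate}
\end{theorem}

Clearing denominators, the same statements hold after localization at $p$.

\begin{definition}
Let $\cR\subseteq\QM$ be the graded $\Z_{(p)}$-algebra generated by $E_2$, by the coefficients of the $U_d$ with $d$ even (for $\theta=\sigma$), and, if $p\ge5$, by $E_4$ and $E_6$.
\end{definition}

\begin{prop}\label{realize}
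Let $f\in\cR$ have weight $n$. Then
$$\epsilon_nf\in\varphi(\Omega^{\Spin}_{2n})_{(p)},\qquad2f\in\varphi(\Omega^{\SU}_{2n})_{(p)},\qquad f^2\in\varphi(\Omega^{\SU}_{4n})_{(p)}.$$
\end{prop}

\begin{proof}
Apply Definition \ref{U-def} to the universal series over $L$. Then $b\in L^0$, and the coefficients of $U$ are homogeneous elements of $L^0[\beta]/(\beta^2-b)$, where $\beta$ has weight $1$. Let
$$\Lambda=\Z_{(p)}[\alpha][\gamma]\big/\big(\gamma^2+\gamma-(b(\theta_K)-1)/4\big),$$
a free $\Z_{(p)}[\alpha]$-module with basis $1,\gamma$. Evaluation at $\theta_K$, with $\beta\mapsto1+2\gamma$, is a ring map to $\Lambda\otimes\Q$. By Lemma \ref{integral} it carries $b$ and the coefficients of $U$ into $\Lambda$. If $p\ge5$, the same is true of the coefficients of $t^{-2}$ and $t^0$ in $(\partial x)^2-4x^3$. At $\sigma$ these two take the values $-E_4/12$ and $E_6/216$.

It follows that $f$ is the value at $\sigma$ of an element $P+\beta P'$ whose value at $\theta_K$ lies in $\Lambda$. Here $P,P'\in L^0$ have weights $n$ and $n-1$. Since $P'$ has odd weight, it vanishes on odd series, and so $f=\varphi(P)$.

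Membership in $\Lambda$ says that $(P+P')(\theta_K)$ and $2P'(\theta_K)$ are $p$-integral. Hence $2P(\theta_K)$ is $p$-integral. Specializing to $e^{z/2}\theta_{KO}$, where $P'$ vanishes, we see that $P(\theta_{KO})$ is $p$-integral. By Theorem \ref{stong}, $\epsilon_nP$ is $p$-locally a spin class and $2P$ is $p$-locally an $\SU$-class.

Finally, the value of $P^2-bP'^2$ at $\theta_K$ is the norm of an element of $\Lambda$, so it is $p$-integral. This class has weight divisible by $4$, so it too is $p$-locally an $\SU$-class. Its Witten genus is $f^2$.
\end{proof}

In the other direction, $\SU$-manifolds obey one more congruence than spin manifolds.

\begin{prop}\label{su-bound}
If $M$ is an $\SU$-manifold of dimension $8k$, then $\varphi(M)\equiv h^2\pmod2$ for some $h\in\QM_{2k}(\Z)$.
\end{prop}

\begin{proof}
We use the following results of Conner--Floyd and Stong; see \cite[Chapter X]{Sto68} or \cite[\S6]{CLP}. Let $\cW\subseteq\Omega^{\mathrm U}_*$ consist of the classes whose Chern numbers involving $c_1^2$ vanish. Let $\delta:\cW\to\cW$ take a manifold to the submanifold dual to $c_1$, so that $\delta^2=0$. Under the product $a*a'=aa'+2([\CP^1]^2-[\CP^2])\,\delta a\,\delta a'$, we have $\cW=\Z[x_1,x_3,x_4,\dots]$ with $x_i$ of weight $i$, and
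$$\delta x_1=2,\qquad\delta x_{2i}=x_{2i-1},\qquad\delta(a*a')=a*\delta a'+\delta a*a'-x_1*\delta a*\delta a'.$$

Since $\varphi$ vanishes in odd weight, it is multiplicative on the part of $\cW$ of even weight. It also kills the ideal $I=(x_3,x_5,\dots)$, whose generators are cycles of odd weight. If $a\in\cW$ has even weight, then $a(\sigma)=a(e^{z/2}\sigma)$: the terms linear in $c_1$ vanish for degree reasons, and the higher ones vanish by the definition of $\cW$. As $K$-characteristic numbers are integers, $\varphi(a)\in\QM_*(\Z)$.

Put $x_2=x_1*x_1$, which is a cycle. Modulo $I^2$, write
$$[M]=J+\sum_{i\ge2}x_{2i-1}*x_1*J_i,\qquad J,J_i\in\Z[x_2,x_4,x_6,\dots].$$
The operator $\delta$ preserves $I^2$, and $\delta[M]=0$. This gives $\partial J/\partial x_{2i}+2J_i=0$ for all $i\ge2$. So modulo $2$, each $x_{2i}$ with $i\ge2$ occurs in $J$ only to even powers. The same is then true of $x_2$, because $J$ has weight $4k$. Hence $J\equiv J'*J'\pmod2$ for some $J'$ of weight $2k$, and we take $h=\varphi(J')$.
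\end{proof}

\section{The relationship with $\tmf$}\label{tmf-section}

\begin{definition}
Let $\qmf=\MSpin\otimes_{\MString}\tmf$, the pushout of $\Eoo$-rings formed using the orientation of \cite{AHR}.
\end{definition}

The maps of connective spectra $\mathrm{bu}\langle6\rangle\to\mathrm{bsu}$ and $\mathrm{bstring}\to\mathrm{bspin}$ both have cofiber $\Sigma^4H\Z$, and realification identifies these cofibers. So the four spectra form a pushout square. The Thom spectrum functor takes it to a pushout of $\Eoo$-rings \cite{ABGHR}, and therefore $\qmf\simeq\MSU\otimes_{\MU\langle6\rangle}\tmf$. Thus $\qmf$ is the initial $\Eoo$-$\tmf$-algebra with an extension of the orientation to $\MSpin$, and also the initial one with an extension to $\MSU$.

Rationally, $\pi_*\MSpin$ is a polynomial algebra over $\pi_*\MString$ on the class of a K3 surface, whose Witten genus is $2E_2$. We can therefore identify $\pi_*\qmf\otimes\Q$ with $\QM$ in such a way that $\MSpin\to\qmf$ induces $\varphi$.

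\begin{theorem}\label{chromatic}
At every prime $p$, the following hold.
\begin{enumerate}
\item The map $\tmf\to\qmf$ is a $K(1)$-equivalence.
\item Let $T$ be a homotopy commutative ring spectrum, with ring maps $\tmf\to T$ and $\MSU\to T$ which agree on $\MU\langle6\rangle$. Then $K(n)_*T=0$ for all $n\ge2$. In particular, this holds for $T=\qmf$.
\end{enumerate}
\end{theorem}

\begin{proof}
The fiber $K(\Z,3)$ of $B\mathrm{String}\to B\Spin$ has the $K(1)$-homology of a point \cite{AH}. So $\MString\to\MSpin$ is a $K(1)$-equivalence, and (1) follows by base change.

For (2), recall from \cite[\S5]{Mat} that $\pi_*(\tmf\otimes\MU)$ is even and torsion-free. It carries a Weierstrass curve $C$ whose formal group is that of $\tmf\otimes\MU$. In this proof $x$, $t$, $F$ and $\omega$ refer to $C$, and $\partial$ is the invariant derivation. We use $t$ as a complex orientation, both for $\tmf\otimes\MU$ and for $T'=T\otimes\MU$.

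The bundle $(L_1-1)(L_2-1)(L_3-1)$ over $(\CP^\infty)^3$ has a $\mathrm U\langle6\rangle$-structure, and so a Thom class in $\tmf$. By \cite{AHS,AHR}, the ratio of this class to the Thom class given by $t$ is
$$s(t_1,t_2,t_3)=\frac{g_C(t_{123})\,g_C(t_1)\,g_C(t_2)\,g_C(t_3)}{g_C(t_{12})\,g_C(t_{13})\,g_C(t_{23})}.$$
Here $t_{12}=t_1+_Ft_2$, and so on, and $t\,g_C(t)$ is the Weierstrass sigma function of $C$, which is defined rationally. Since $\partial^2\log(t\,g_C)=-x+\text{constant}$, we get
\begin{equation}\label{first}
\partial_1\partial_3\log s\,\big|_{t_1=t_3=0,\ t_2=t}=-x-\partial(\partial t/t)+c_0 .
\end{equation}
The constant $c_0$ is determined by the vanishing of the left side at $t=0$. Thus \eqref{first} is an identity over $\pi_*(\tmf\otimes\MU)$, and hence over $\pi_*T'$.

Similarly, the map $\MSU\to T$ and the $\SU$-bundle $(L_1-1)(L_2-1)$ give a unit $r(t_1,t_2)\in\pi_*T'[[t_1,t_2]]$. We have
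$$(L_1-1)(L_2-1)(L_3-1)=(L_1L_2-1)(L_3-1)-(L_1-1)(L_3-1)-(L_2-1)(L_3-1).$$
The two orientations are multiplicative and agree on $\MU\langle6\rangle$, so $s=r(t_{12},t_3)/r(t_1,t_3)r(t_2,t_3)$ over $\pi_*T'$. If $\chi(t)=\partial_3\log r(t,t_3)|_{t_3=0}$, the left side of \eqref{first} is therefore $\partial\chi(t)-\partial\chi(0)$. We conclude that $(x+c)\omega$ is exact in $\pi_*T'((t))\,dt$ for some $c\in\pi_4T'$.

By Lemma \ref{hodge}, the curve $C$ is not supersingular at any geometric point of the ring $\pi_{2*}T'$ in characteristic $p$. Singular Weierstrass curves have height $1$ or $\infty$, so no geometric point has finite height $n\ge2$. Hence $v_n$ is nilpotent in $\pi_*T'/(p,v_1,\dots,v_{n-1})$. But on $K(n)_*T'=K(n)_*T\otimes_{K(n)_*}K(n)_*\MU$, the elements $p,\dots,v_{n-1}$ act as zero and $v_n$ acts invertibly. So $K(n)_*T=0$.
\end{proof}

\begin{corollary}
There is no prime $p$ for which $\MU\langle6\rangle\to\tmf\to(\tmf\mmod\nu)_{(p)}$ extends to a homotopy ring map out of $\MSU$.
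\end{corollary}

\begin{proof}
The ring $\tmf\mmod\nu$ is homotopy commutative \cite[Corollary 4.8]{Dev}. It is the tensor product of $\tmf$ with a Thom spectrum over $\Omega S^5$. This Thom spectrum has only even cells, so $K(2)_*(\tmf\mmod\nu)\ne0$.
\end{proof}

\begin{prop}\label{qmf-bound}
The image of $\pi_{2n}\qmf$ in $\QM_n$ is contained in $\epsilon_n\QM_n(\Z)$, for every even $n$.
\end{prop}

\begin{proof}
Fix $p$. By Theorem \ref{chromatic}(1), the $q$-expansion map $\tmf\to\KO[[q]]$ of \cite[Appendix A]{HL} extends to a ring map $\rho:\qmf\to\KO[[q]]^\wedge_p$. It suffices to show that $\rho$ is the $q$-expansion on rational homotopy groups. We use an argument familiar from \cite{AHR}.

Restricting $\rho$ to $\MSpin$ and complexifying gives a multiplicative orientation of spin bundles in $\KU[[q]]^\wedge_p$. Its genus agrees with $\varphi$ on string manifolds, so it is the genus of $e^{cz^2}\sigma(z)$ for some $c\in\Z_p[[q]][1/p]$. The genus $\varphi$ also comes from such an orientation. The ratio of the two Thom classes of $L\oplus L^{-1}$ over $\CP^\infty$ is $e^{2cz^2}$, which must therefore be a unit of $\Z_p[[q]][[u]]$. Its logarithmic derivative $4c\log(1+u)$ is then integral, and this forces $c=0$.
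\end{proof}

\section{The image of the Witten genus}\label{image}

We can now state the main result.

\begin{theorem}\label{main}
For every $k\ge0$,
\begin{align*}
\varphi(\Omega^{\Spin}_{8k})&=\QM_{4k}(\Z),\\
\varphi(\Omega^{\Spin}_{8k+4})=\varphi(\Omega^{\SU}_{8k+4})&=2\,\QM_{4k+2}(\Z),\\
\varphi(\Omega^{\SU}_{8k})&=\{f\in\QM_{4k}(\Z):f\equiv h^2\ (\mathrm{mod}\ 2)\text{ for some }h\in\QM_{2k}(\Z)\}.
\end{align*}
\end{theorem}

It follows from a description of $\QM_*(\Z_{(p)})$, for which we need some notation. Let $\cM\subseteq\FF_p[[q]]$ be the ring of modular forms modulo $p$. We recall its structure from \cite{SD}.

If $p\ge5$, put $H=E_{p-1}$ and $B=E_{p+1}$. Their $q$-expansions are $1$ and $E_2$ modulo $p$. They are coprime in the polynomial ring $\FF_p[E_4,E_6]$, and $\cM=\FF_p[E_4,E_6]/(H-1)$. The weight defines an increasing filtration $\fil$ on $\cM$, with $\gr\cM=\FF_p[E_4,E_6]/(H)$. Let $S$ be a set of monomials in $E_4$ and $E_6$ which gives a basis of $\FF_p[E_4,E_6]/(H,B)$.

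If $p\le3$, then $\cM=\FF_p[\Delta]$, and we let $\fil$ be $12$ times the degree in $\Delta$. Put $H=E_2$, $B=\Delta$ and $S=\{1\}$.

In all cases $H\equiv1\pmod p$, and the elements $mB^n$, for $m\in S$ and $n\ge0$, form a basis of $\gr\cM$. Define monomials $\tau_i$ in $t_1,t_2$ by $\tau_{i+2}=\tau_i^p$ and
$$(\tau_0,\tau_1)=\begin{cases}(t_1t_2,\ t_1t_2^p)&p\ge5,\\(t_1t_2^3,\ t_1^3t_2^3)&p=3,\\(t_1^2t_2^2,\ t_1^2t_2^4)&p=2.\end{cases}$$
Let $d_i$ be the degree of $\tau_i$, and let $\xi_i\in\QM_{d_i}(\Z_{(p)})$ be the coefficient of $\tau_i$ in the series $U$ attached to $\sigma$.

\begin{theorem}\label{basis}
The reduction of $\xi_i$ modulo $p$ lies in $\cM$, and its leading term in $\gr\cM$ is a nonzero multiple of $B^{p^i}$. The ring $\QM_*(\Z_{(p)})$ is a free $\Z_{(p)}[H]$-module on the finite products
$$m\prod_{i\ge0}\xi_i^{e_i}\qquad(m\in S,\ 0\le e_i<p).$$
In particular, $\QM_*(\Z_{(p)})=\cR$.
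\end{theorem}

The proofs occupy the end of the section. We first record what the two theorems give. Combining Theorem \ref{main} with Proposition \ref{qmf-bound} yields:

\begin{corollary}\label{qmf-cor}
The map $\Omega^{\Spin}_*\to\pi_*\qmf/\mathrm{torsion}$ is surjective, and
$$\pi_*\qmf/\mathrm{torsion}\cong\bigoplus_{k\ge0}\big(\QM_{4k}(\Z)\oplus2\,\QM_{4k+2}(\Z)\big).$$
\end{corollary}

The Witten genus is induced by a map $\MSpin\to\KO[[q]]$. In dimensions $8k+1$ and $8k+2$ this map takes values in $\FF_2[[q]]$.

\begin{corollary}
The images of $\Omega^{\Spin}_{8k+1}$ and $\Omega^{\Spin}_{8k+2}$ in $\FF_2[[q]]$ are the reductions modulo $2$ of $\QM_{4k}(\Z)$ and $\QM_{4k+2}(\Z)$, respectively.
\end{corollary}

\begin{proof}
Localize at $2$. By \cite{ABP}, $\MSpin$ is a sum of shifts of $H\FF_2$, which map trivially to $\KO[[q]]$, and a sum $Y$ of connective covers $\tau_{\ge n}\KO$ with $n\equiv0,2\pmod 8$. We have $\pi_{8k+1}Y=\eta\,\pi_{8k}Y$, which gives the first claim. For the second, there is an exact sequence
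$$0\to\pi_{8k+4}Y\to\pi_{8k+4}(Y\otimes C\eta)\to\pi_{8k+2}Y\to0 .$$
On each summand it is either zero or the corresponding sequence $\Z\xrightarrow{2}\Z\to\Z/2$ for $\KO$. So the image of the middle term in $\pi_{8k+4}\KU[[q]]$ is half that of $\pi_{8k+4}Y$, namely $\QM_{4k+2}(\Z_{(2)})$. By naturality, the image of $\pi_{8k+2}Y$ is its reduction modulo $2$.
\end{proof}

\begin{remark}
The ring $\QM_*(\Z_{(p)})$ is not finitely generated. Otherwise the reductions of forms of weight $k$ would have filtration $O(k)$, whereas $\fil(\xi_i)$ grows like $d_i^2$. In particular, the ring $\Z[b_2,b_4,b_6,b_8]$ attached to $\tmf\mmod\nu$ in \cite{Dev} fails to contain all Witten genera of spin manifolds at every prime.
\end{remark}

\begin{remark}
Apply the Cauchy identity to \eqref{sigma}. It writes the Witten genus of a $4k$-manifold as a combination of the Schur functions $s_\lambda$ of the quantities $q^n/(1-q^n)^2$, with $|\lambda|\le k$ and with $\KO$-characteristic numbers as coefficients. By Theorem \ref{main}, every element of $\QM_{2k}(\Z)$ is thus an integral combination of these series. Bachmann and Yu \cite{BY} conjecture that they span all integral quasimodular forms; this proves the conjecture for forms of pure weight.
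\end{remark}

\begin{remark}
We have not computed the torsion in $\pi_*\qmf$. Nor do we know whether there is an $\Eoo$-$\MSpin$-algebra whose homotopy ring is exactly the image of $\Omega^{\Spin}_*$ in $\pi_*\KO[[q]]$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The left sides are contained in the right sides by Theorem \ref{stong}(1) and Proposition \ref{su-bound}. The reverse inclusions can be checked one prime at a time, where they follow from Proposition \ref{realize} and the equality $\cR=\QM_*(\Z_{(p)})$. For the last line, write $f=h^2+2f'$ with $f'\in\QM_{4k}(\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
We work with $q$-expansions modulo $p$ unless we say otherwise. For a homogeneous polynomial over $\cM$, let $\fil$ denote the largest filtration of a coefficient.

\smallskip
\emph{The functional equation modulo $p$.} A polynomial of weight $n$ in the $a_i$ reduces to an element of $\cM$. Its filtration is at most $n$ if $p\ge5$. If $p\le3$, its degree in $\Delta$ is at most $n/6$ by \eqref{mod6}, so its filtration is at most $2n$.

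We have $[p](t)=V(t^p)$ for a series $V(s)=s+V_2s^2+\cdots$, where $V_j$ has weight $pj-1$. The leading coefficient is $1$ because $t\in u+u^2\Z_{(p)}[[q]][[u]]$ and $(1+u)^p-1\equiv u^p$. By Proposition \ref{functional}, $\Psi=\widetilde\Psi(t_1^p,t_2^p)$ for some series $\widetilde\Psi$, whose part $\widetilde\Psi_n$ of degree $n$ has coefficients of weight $pn$. That proposition becomes
\begin{equation}\label{frobenius}
U(V(s_1),V(s_2))=U^{[p^2]}(s_1^p,s_2^p)\,\widetilde\Psi(s_1,s_2),
\end{equation}
where $U^{[p^2]}$ is obtained by raising each coefficient of $U$ to the power $p^2$. By induction on the degree, all the coefficients of $U$ lie in $\cM$. Moreover,
\begin{equation}\label{small}
\fil(\widetilde\Psi_n)<3pn\quad(n\ge1),\qquad\fil(V_j)<3p(j-1)\quad(j\ge2).
\end{equation}
These follow from the weights. For $p\le3$ note that $V_2$ is constant, since $2p-1<6$, and that $2(pj-1)<3p(j-1)$ when $j\ge3$.

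For $\lambda>0$ and $d\ge1$, consider series $G=\sum G_n$ over $\cM$ in two variables, modulo terms of degree greater than $d$. Let $\co(\lambda,d)$ be the ring of those with $\fil(G_n)\le n\lambda$ for all $n\le d$. Let $\fn(\lambda,d)$ be the ideal of those for which all these inequalities are strict. Put $\lambda_i=\fil(B^{p^i})/d_i$. Then $\lambda_{i+2}=p\lambda_i$, and
$$(\lambda_0,\lambda_1)=\big(\tfrac{p+1}2,\ p\big)\quad(p\ge5),\qquad(\lambda_0,\lambda_1)=(3,\ 2p)\quad(p\le3).$$
In particular, $\lambda_i\ge3$ for all $i$. We will prove that
\begin{equation}\tag{$*_i$}
U\equiv1+B^{p^i}N_i\pmod{\fn(\lambda_i,d_i)},
\end{equation}
where $N_i$ is a homogeneous polynomial of degree $d_i$ over $\FF_p$ in which $\tau_i$ has nonzero coefficient. This gives the first sentence of the theorem.

\smallskip
\emph{The inductive step.} Assume $(*_i)$, and write $\co$ and $\fn$ for the ring and ideal with parameters $(\lambda_{i+2},d_{i+2})=(p\lambda_i,pd_i)$. The operation $G\mapsto G^{[p^2]}(s_1^p,s_2^p)$ is additive. It multiplies degrees by $p$ and filtrations by at most $p^2$, so it carries $\fn(\lambda_i,d_i)$ into $\fn$. Since $p\lambda_i\ge3p$, the bounds \eqref{small} show that $\widetilde\Psi$ and $V(s_j)/s_j$ lie in $1+\fn$. So the right side of \eqref{frobenius} is congruent to $1+B^{p^{i+2}}N_i(s_1^p,s_2^p)$ modulo $\fn$.

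The substitution $s_j\mapsto V(s_j)$ is a unipotent automorphism which preserves $\co$ and $\fn$ and is the identity on $\co/\fn$. The same is then true of its inverse. Hence $(*_{i+2})$ holds, with $N_{i+2}=N_i(t_1^p,t_2^p)$.

\smallskip
\emph{The cases $i=0,1$ for $p\ge5$.} The series $g=\sigma/t=\sum g_nt^n$ is even in $t$. It is $p$-integral, because $e^{z/2}=(1+u)^{1/2}$ is. Write
$$dz=\sum_{n\ge1}l_nt^{n-1}dt,\qquad\zeta=\frac{\partial\sigma}\sigma=t^{-1}+\sum_{j\ge1}\zeta_jt^j,\qquad\frac tg\frac{dg}{dt}=\sum_{n\ge1}\mu_nt^n .$$
Here $l_n$ is a modular form of weight $n-1$, with $l_1=1$ and $l_2=l_3=0$. We set $l_n=0$ for $n\le0$.

By \eqref{wp}, $d\zeta=(E_2/12-x)\,dz$. So $j\zeta_j-E_2l_j/12$ is a modular form of weight $j+1$. Since $E_2\equiv B$ has filtration $p+1$, we get $\zeta_1=B/12$, and $\fil(\zeta_j)\le j+p$ whenever $p\nmid j$.

Next, $\zeta\,dz=dt/t+dg/g$ gives $\mu_n=l_{n+1}+\sum_{j=1}^{n-1}\zeta_jl_{n-j}$. Therefore $\mu_1=0$, $\mu_2=B/12$, and
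\begin{equation}\label{mu}
\fil(\mu_n-\zeta_pl_{n-p})\le n+p-1\qquad(n\le2p).
\end{equation}
In characteristic $p$, the coefficients $c_n$ of any logarithmic derivative $tG'/G$ satisfy $c_{pn}=c_n^p$. For $G=e^z$ this gives $l_p=1$, and for $G=g$ it gives $\mu_{2p}=B^p/12$. Applying \eqref{mu} with $n=2p$ and then with $n=p+1$, we find
$$\fil(\mu_{p+1}-B^p/12)\le3p-1<p(p+1).$$
For $2\le n\le p$, \eqref{mu} gives $\fil(\mu_n)\le n+p-1\le n(p+1)/2$.

Now use the recursion $ng_n=\sum_{j=1}^n\mu_jg_{n-j}$, together with $g_p=0$. It shows that
$$g_2=B/24,\qquad\fil(g_n)\le n(p+1)/2\quad(n\le p),\qquad\fil(g_{p+1}-B^p/12)<p(p+1).$$
The part of degree $n$ of $t_1+_Ft_2$ has filtration at most $n-1$. Substituting in $U=g(t_1+_Ft_2)/g(t_1)g(t_2)$ therefore gives $(*_0)$ and $(*_1)$, with
$$N_0=t_1t_2/12,\qquad N_1=(t_1^pt_2+t_1t_2^p)/12 .$$

\smallskip
\emph{The cases $i=0,1$ for $p\le3$.} Consider the forms
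$$f_4=DG_2=q+6q^2+\cdots,\qquad f_6=(DG_4-D^2G_2)/6=q^2+8q^3+\cdots .$$
We have $n\sigma_3(n)\equiv n\sigma_1(n)\equiv n^2\sigma_1(n)\pmod6$, because $3\mid\sigma_1(n)$ when $n\equiv2\pmod3$. So $f_6$ is integral, and $f_4\equiv\Delta\pmod6$ by \eqref{mod6}. The lists
$$\{E_2\},\qquad\{E_2^2,\ f_4\},\qquad\{E_2^3,\ E_2f_4,\ f_6\}$$
have unitriangular $q$-expansions, so they are bases of $\QM_2(\Z)$, $\QM_4(\Z)$ and $\QM_6(\Z)$. Since $\beta\equiv1$, it follows that modulo $p$ the coefficients of $U_2$ and $U_3$ are constant, and those of $U_4$ and $U_5$ have degree at most $1$ in $\Delta$.

Compare the terms of degree $6$ in \eqref{frobenius}. On the right, only the constants $U_n$ with $n\le3$ occur, and $\widetilde\Psi_n$ has degree at most $p$ in $\Delta$ for $n\le6$. On the left, $U_n$ with $2\le n\le5$ is multiplied by products of the $V_j$ of total weight $6p-n$, which have degree at most $p-1$ in $\Delta$. Hence $U_6$ has degree at most $p$ in $\Delta$.

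To find the coefficients of $f_4$ in $U_4$ and of $f_6$ in $U_6$, we compute in characteristic zero, in $\QM[\beta]/(\beta)=\Q[E_4,E_6]$. There $f_4=E_4/288$, $f_6=-E_6/25920$, and
$$\log(\sigma/z)=-\frac{E_4}{2880}z^4+\frac{E_6}{181440}z^6+O(z^8).$$
By Definition \ref{U-def}, a term $cz^n$ of $\log(\sigma/z)$ contributes $-\frac12n^2(n-1)cz^n$ to $t/z$, to first order in $c$. Products of terms first appear in degree $8$. Thus
$$g=1-25\,\frac{E_4}{2880}t^4+91\,\frac{E_6}{181440}t^6+O(t^8)=1-\tfrac52f_4t^4-13f_6t^6+O(t^8).$$
With $C_n=(t_1+t_2)^n-t_1^n-t_2^n$, the required coefficients are therefore $-\frac52C_4$ and $-13C_6$. The monomial $\tau_0$ occurs in $\frac12C_4=2t_1^3t_2+3t_1^2t_2^2+2t_1t_2^3$ with coefficient prime to $p$. This proves $(*_0)$.

The monomial $\tau_1$ occurs in $C_6$ with coefficient $15$ if $p=2$ and $20$ if $p=3$. The bound on $U_6$ now shows that $f_6$ is, modulo $p$, a polynomial in $\Delta$ of degree at most $p$. Comparing $q$-expansions up to $q^p$, we find
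$$f_6\equiv\Delta^2\pmod2,\qquad f_6\equiv\Delta^2-\Delta^3\pmod3 .$$
Since $\fil(U_n)<2pn$ for $n\le5$, this proves $(*_1)$.

\smallskip
\emph{Counting.} The leading term of $m\prod\xi_i^{e_i}$ is a nonzero multiple of $mB^n$, where $n=\sum e_ip^i$. These terms are linearly independent in $\gr\cM$. As $H\equiv1$, the forms $H^am\prod\xi_i^{e_i}$ of any given weight are linearly independent modulo $p$.

Since $pd_i=d_{i+2}$, the generating function for the weights of the products $\prod\xi_i^{e_i}$ is
$$\prod_{i\ge0}\frac{1-Z^{d_{i+2}}}{1-Z^{d_i}}=\frac1{(1-Z^{d_0})(1-Z^{d_1})}.$$
If $p\le3$, then $(d_0,d_1)=(4,6)$, and the powers of $H$ contribute $1/(1-Z^2)$. If $p\ge5$, then $(d_0,d_1)=(2,p+1)$. In this case $H,B$ is a regular sequence in $\FF_p[E_4,E_6]$, so the forms $H^am$ contribute $(1-Z^{p+1})/(1-Z^4)(1-Z^6)$. In both cases the total is
$$\frac1{(1-Z^2)(1-Z^4)(1-Z^6)}=\sum_k\dim(\QM_k)\,Z^k .$$
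So in weight $k$ we have $\dim\QM_k$ forms with $p$-integral $q$-expansions that are linearly independent modulo $p$. They are therefore a basis of $\QM_k(\Z_{(p)})$. All of them lie in $\cR$, which completes the proof.
\end{proof}

\end{document}
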